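\documentclass[]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal Bounds for Subgraphs in Semi-Random Hypergraph Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In each round of the semi-random hypergraph process, a player receives $r$ random vertices out of $n$ and extends them to an edge of size $s$. We study the number of rounds needed to create a fixed hypergraph $H$ when $2\le r<s$. Behague, Pra{\l}at and Ruci\'nski bounded this threshold from below in terms of the number $k$ of vertices and the number $m$ of edges of $H$. We prove a stronger bound, which is attained for every $k$ and every $m\ge\binom{k-s+r}{r}$. In particular, we determine the threshold for every clique, for all $r$ and $s$. It is not always a power of $n$: for $r=2$ and $H=K_{22}^{(3)}$ it equals $n^{229/115}(\log\log n/\log n)^{1/230}$.

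We also show that no computable formula covers all $H$. Given $r$ and $H$, it is undecidable whether the density lower bound of Behague, Pra{\l}at and Ruci\'nski has the correct exponent.
\end{abstract}

\section{Introduction}

The \textbf{semi-random graph process}, proposed by Michaeli and first analysed in~\cite{BHKPSS}, was extended to hypergraphs in~\cite{BMPR}. Fix integers $1\le r<s$ and start from the empty hypergraph on $[n]$. In round $t$ an $r$-set $U_t\subseteq[n]$ is drawn uniformly at random, independently of the past. The player answers with a set $V_t$ of $s-r$ further vertices, and $U_t\cup V_t$ becomes an edge. A \textbf{strategy} specifies $V_t$ as a function of $U_t$ and the earlier rounds.

Let $H$ be a fixed $s$-uniform hypergraph, or \textbf{$s$-graph}. We write $\tau^{(r)}(H)\le T$ if some strategy creates a copy of $H$ asymptotically almost surely (a.a.s.) in $t$ rounds whenever $t/T\to\infty$. We write $\tau^{(r)}(H)\ge T$ if every strategy a.a.s.\ fails to do so when $t=o(T)$. If both hold, then $T$ is the \textbf{threshold} and we write $\tau^{(r)}(H)=T$.

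For $r=1$, Behague, Marbach, Pra{\l}at and Ruci\'nski~\cite{BMPR} proved that the threshold is $n^{1-1/d}$, where $d$ is the degeneracy of $H$. For $r\ge2$ the main general result is the following.

\begin{theorem}[Behague, Pra{\l}at, Ruci\'nski~\cite{BPR}]\label{thm:old}
If $H$ has $k$ vertices and $m$ edges, then $\tau^{(r)}(H)\ge n^{r-(k-s+r)/m}$. Consequently,
\[
\tau^{(r)}(H)\ge n^{r-1/\mu^{(r)}(H)},\qquad\text{where}\quad
\mu^{(r)}(H)=\max_{H'\subseteq H,\ v_{H'}\ge s}\frac{e_{H'}}{v_{H'}-s+r}.
\]
\end{theorem}

In~\cite{BPR} this bound is matched for certain stars with a limited number of extra edges. For given $r$ and $s$, these include only finitely many cliques, and for the other cliques the upper bound of~\cite{BPR} leaves a polynomial gap. One further value, $\tau^{(2)}(K_6^{(3)})=n^{16/9}$, is quoted there from separate work. That paper asks for the hypergraphs for which Theorem~\ref{thm:old} is tight (Problem~1) and for the threshold of every $H$ (Problem~2), and it names cliques as a particular target. We settle the case of cliques and show that, at the level of exponents, neither general problem has an algorithmic solution.

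\section{New results}

Throughout, $2\le r<s<k$ and $1\le m\le\binom ks$. We put $\Lambda=\log n/\log\log n$.

\subsection{Lower bound}

For $q\ge j$, let
\[
N_j(q)=\sum_{i=0}^r\binom{q-j}{i}\binom{j}{s-i}
\]
be the number of $s$-subsets of $[q]$ with at most $r$ vertices outside $[j]$. Define
\[
c_1(j)=\frac{m-\binom{j+r}{s}+\binom{j}{s-r}}{k-j},\qquad
c_2(j)=\frac{m-N_j(k)+\binom{j}{s-r}}{r}.
\]
Let $\ell$ be the least integer $\ell\ge s-r$ such that $m\le N_\ell(k)$ or $c_2(\ell)\le c_1(\ell+1)$. Since $c_2(k-r-1)=c_1(k-r)$, we have $\ell\le k-r-1$. Set
\[
c=\begin{cases}c_1(\ell)&\text{if } m\le N_\ell(k),\\ \max\{c_1(\ell),c_2(\ell)\}&\text{if } m>N_\ell(k).\end{cases}
\]
Call $(k,m)$ \textbf{exceptional} if $m>N_\ell(k)$, $\ell<k-r-1$ and $c_2(\ell)=c_1(\ell+1)$. Finally, let
\[
T_{k,m}=\begin{cases}n^{r-1/c}\,\Lambda^{-1/(rc)}&\text{if $(k,m)$ is exceptional},\\ n^{r-1/c}&\text{otherwise.}\end{cases}
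\]

\begin{theorem}\label{thm:lower}
Every $s$-graph $H$ with $k$ vertices and $m$ edges satisfies $\tau^{(r)}(H)\ge T_{k,m}$.
\end{theorem}

We always have $c\ge m/(k-s+r)$, so Theorem~\ref{thm:lower} implies Theorem~\ref{thm:old}. The improvement is polynomial as soon as
\begin{equation}\label{eq:better}
m>\frac{k-s+r}{k-s}\left(\binom{k-s+r}{r}-1\right)
\end{equation}
(see the Appendix). This is exactly where the result of~\cite{BPR} on full stars with extra edges stops applying.

\subsection{Matching upper bounds}

Let $S_{k,\ell}$ be the $s$-graph on $[k]$ formed by the $N_\ell(k)$ sets with at most $r$ vertices outside $[\ell]$. For $\ell=s-r$ it is a full star.

\begin{theorem}\label{thm:upper}
For every $m\ge\binom{k-s+r}{r}$, some $s$-graph $H$ with $k$ vertices and $m$ edges has $\tau^{(r)}(H)=T_{k,m}$.

If $m>N_\ell(k)$, then any $H\supseteq S_{k,\ell}$ with $k$ vertices and $m$ edges has this threshold, subject to one condition in the exceptional case: some edge $e^*$ has exactly $r+1$ vertices outside $[\ell]$, and some edge of $H-S_{k,\ell}$ is not contained in $[\ell]\cup e^*$.
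\end{theorem}

\begin{corollary}\label{cor:cliques}
For all $2\le r<s<k$ we have $\tau^{(r)}(K_k^{(s)})=T_{k,\binom ks}$.
\end{corollary}

For cliques, $c\sim k^{s-1}/(s-1)!$ as $k\to\infty$ (see the Appendix), while Theorem~\ref{thm:old} corresponds to a value asymptotically $s$ times smaller.

\begin{example}\rmfamily\upshape
For $K_k^{(3)}$ and $r=2$ the first values are as follows.
\begin{center}
\begin{tabular}{cccccccc}
\toprule
$k$&4&5&6&7&8&9&10\\
\midrule
$\ell$&1&1&2&2&3&3&4\\
$c$&$4/3$&$5/2$&$9/2$&$33/5$&$49/5$&$77/6$&$52/3$\\
\bottomrule
\end{tabular}
\end{center}
Thus $\tau^{(2)}(K_7^{(3)})=n^{61/33}$, where the bounds of~\cite{BPR} are $n^{64/35}$ and $n^{13/7}$. For $k=22$ we have $\ell=10$ and $c_2(10)=c_1(11)=115$. This case is exceptional, so $\tau^{(2)}(K_{22}^{(3)})=n^{229/115}\Lambda^{-1/230}$.
\end{example}

\subsection{General hypergraphs}

We write $\tau^{(r)}(H)\le n^{\alpha+o(1)}$ if $\tau^{(r)}(H)\le n^{\alpha+\eta}$ for every $\eta>0$.

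\begin{theorem}\label{thm:undec}
No algorithm decides, given $r$ and an $(r+1)$-graph $H$, whether
\[
\tau^{(r)}(H)\le n^{r-1/\mu^{(r)}(H)+o(1)}.
\]
\end{theorem}

In particular, no algorithm outputs the exponent of $\tau^{(r)}(H)$ as a rational or algebraic number for all $r$ and $H$. Note that $r$ is part of the input. The proof is a reduction from a problem on matroids which Yashfe~\cite{Yashfe} proved undecidable.

\subsection{Probabilistic tools}

A \textbf{scheme} for $H$ is an ordering $e_1,\dots,e_m$ of its edges together with $r$-sets $A_i\subset e_i$. We call $A_i$ the \textbf{tail} and $e_i\setminus A_i$ the \textbf{head} of $e_i$. Tails are always counted with multiplicity. A \textbf{placement} of $B\subseteq V:=V(H)$ is an injection $\varphi:B\to[n]$. It \textbf{builds} $e_i$ in round $\sigma$ if $U_\sigma=\varphi(A_i)$ and $U_\sigma\cup V_\sigma=\varphi(e_i)$. If the player wins, then some placement builds the edges of some scheme in order. There are finitely many schemes, so in lower bounds we may treat them one at a time.

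Let $R_t$ be the multiset $\{U_1,\dots,U_t\}$ and put $p=t/\binom nr$. A given multi-$r$-graph with $j$ edges lies in $R_t$ with probability at most $p^j$. A placement of $V$ is \textbf{$i$-ready} in round $\sigma$ if it has already built $e_1,\dots,e_{i-1}$ in order and would build $e_i$ if $U_\sigma=\varphi(A_i)$. Readiness depends only on the earlier rounds. Summing over $\sigma\le t$ therefore gives
\begin{equation}\label{eq:ready}
\Prob(\text{a win by the scheme, with at most $Z$ $i$-ready placements in each round})\le Zp^{m-i+1}.
\end{equation}

The first lemma is a version of the extension estimates of Shelah and Spencer~\cite{SS,Spencer}.

\begin{lemma}\label{lem:ext}
Fix $c>0$, a multi-$r$-graph $F$ on a $k$-set $C$, and $B\subsetneq C$. Put $\delta(D)=c|D|-e(F[D])$ for $B\subseteq D\subseteq C$, and let $p\le n^{-1/c}$. For a placement $\varphi$ of $B$, let $X_\varphi$ count its extensions to $C$ that map the edges of $F-F[B]$ into $R_t$. A.a.s.\ the following hold for all $\varphi$.
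\begin{itemize}
\item[(a)] If $\delta(D)\ge\delta(B)$ for all $D$, then $X_\varphi\le n^{(\delta(C)-\delta(B))/c+o(1)}$. If the inequality is strict for all $D\ne B$, then $X_\varphi=O(n^{(\delta(C)-\delta(B))/c})$.
\item[(b)] If $\delta(D)>\delta(C)$ for all $D\ne C$, then $X_\varphi=O(1)$.
\item[(c)] If $\delta(D)>\delta(B)=\delta(C)$ for all $D\ne B,C$, then $X_\varphi=O(\Lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
List $M$ extensions one at a time. If $D$ is the set of vertices that the next extension maps to vertices already in use, then it requires at least $e(F)-e(F[D])$ new edges. Hence
\[
\E X_\varphi^M\le\Big(\sum_D(Mk)^{|D\setminus B|}\,n^{(\delta(C)-\delta(D))/c}\Big)^M .
\]
Take $M=\lceil\log n\rceil$. By Markov's inequality, $X_\varphi$ exceeds $e^{k+1}$ times the sum with probability at most $n^{-k-1}$. This gives (a).

The expected number of families of $M$ extensions whose images are disjoint outside $\varphi(B)$ is at most $n^{M(\delta(C)-\delta(B))/c}/M!$. This is below $n^{-k-1}$ for some $M=O(1)$ in (b), and for some $M=O(\Lambda)$ in (c). Every extension meets a member of a maximal such family outside $\varphi(B)$, so it extends one of $O(M)$ placements of sets $B\cup\{v\}$. Either $B\cup\{v\}=C$ or this set satisfies the hypothesis of (b). Induction on $|C\setminus B|$ finishes the proof.
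\end{proof}

All our strategies have the following form. Fix a scheme and $p=o(1)$ with $pn^r\ge n^{\Omega(1)}$. After some preliminary coin tosses, the player plays $m$ \textbf{phases} of independent Poisson lengths. The lengths are chosen so that each $r$-set is \textbf{hit} (drawn at least once) in each phase independently with probability $p$. When a set is first drawn in phase $i$, the player forms a \textbf{list} that depends only on this set, the coins, and the sets hit in earlier phases. Each entry names an $s$-set containing the drawn set. The player follows a uniformly random entry, and moves arbitrarily if the list is empty.

\begin{lemma}\label{lem:strategy}
Consider a finite family of objects. Each object has a placement $\varphi$ of $V$ and an event of being \textbf{present}. This event is determined by the coins and the hits, and it implies that $\varphi(A_i)$ is hit in phase $i$ for every $i$. Let $X$ count the present objects, and assume $\E X\ge n^{-O(1)}$. Suppose that for some constant $K$, conditionally on any one object being present,
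\begin{itemize}
\item[(i)] the expectation of $X$ is at most $K$;
\item[(ii)] for each $i$, the list for $\varphi(A_i)$ in phase $i$ names $\varphi(e_i)$ and has expected length at most $K$.
\end{itemize}
Then $\tau^{(r)}(H)\le pn^r/\E X$.
\end{lemma}

\begin{proof}
Let $X'$ count the present objects all of whose edges are built. By (ii) and the convexity of $1/(y_1\cdots y_m)$, we have $\E X'\ge K^{-m}\E X$. By (i), $\E X'^2\le\E X^2\le K\E X$. Cauchy--Schwarz gives $\Prob(X'>0)\ge K^{-2m-1}\E X$. The phases take $O(pn^r)$ rounds, except with superpolynomially small probability. The player may fix the best values of all private random choices and repeat the resulting strategy on successive blocks of rounds.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

We find a moment at which the images of $r$ vertices of $H$ determine the images of many others, although few edges among those vertices have been built. The following extremal lemma supplies the edge count. Its proof adapts the exterior algebra method of Kalai~\cite{Kalai}, where the bound $N_j(q)$ arises for nerves of convex sets.

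\begin{lemma}\label{lem:closure}
Let $j\ge s-r-1$, and let $\cl$ be a closure operator on a set $J$ of size $q\ge j+r+1$ such that $|\cl(A)|\le j+r$ for all $r$-sets $A$. Let $S$ be an $r$-set whose closure is inclusion-maximal among the closures of $r$-sets. Let $\mathcal E$ consist of the $s$-sets $e$ with $A\subset e\subseteq\cl(A)$ for some $r$-set $A\ne S$. Then
\[
|\mathcal E|\le N_j(q)-\binom{j}{s-r}.
\]
\end{lemma}

\begin{proof}
If $j=s-r-1$, both sides are zero. Otherwise let $\pi:\R^J\to\R^j$ be a generic linear map, and identify subsets of $J$ with basis elements of the exterior algebra. For an $r$-set $A$, let $\partial_A:\bigwedge^s\R^J\to\bigwedge^{s-r}\R^j$ be contraction by $A$ followed by $\pi$. Thus $\partial_Ae=\pm\pi(e\setminus A)$ if $A\subset e$, and $\partial_Ae=0$ otherwise. Every $\partial_A$ kills a wedge product with more than $r$ factors in $\ker\pi$. Extending a basis of $\ker\pi$ to a basis of $\R^J$, we see that $\partial=\bigoplus_A\partial_A$ has rank at most $N_j(q)$. It remains to find $|\mathcal E|+\binom j{s-r}$ sets whose images under $\partial$ are independent.

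Let $F=\cl(S)$. Choose $F'\supseteq F$ of size $j+r$ and $x\in J\setminus F'$. Let $B_1,\dots,B_g$ be the $r$-sets other than $S$ with closure $F$, and pick $u_i\in S\setminus B_i$. By maximality, a member of $\mathcal E$ that contains $S$ or some $B_i$ has closure $F$. It therefore lies in $F$ and contains some $B_i$. Define the following families.
\begin{itemize}
\item $\mathcal E_0$ consists of the $\binom j{s-r}$ sets of size $s$ between $S$ and $F'$.
\item For $1\le i\le g$, take the members of $\mathcal E$ that contain $B_i$ but none of $B_1,\dots,B_{i-1}$. In those that contain $S$, replace $u_i$ by $x$. Call the result $\mathcal E_i$.
\item $\mathcal E'$ consists of the members of $\mathcal E$ containing none of $B_1,\dots,B_g$.
\end{itemize}
Put $B_0=S$. The members of $\mathcal E_i$ contain $B_i$ and none of $B_0,\dots,B_{i-1}$, and the members of $\mathcal E'$ contain none of $B_0,\dots,B_g$. So the families are disjoint and have the required total size.

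Suppose that $\partial z=0$ for a linear combination $z$ of these sets. The vectors $\partial_{B_i}e$ with $e\in\mathcal E_i$ are independent. For $i=0$ this holds because $|F'\setminus S|=j$. For $i\ge1$, the specialisation $\pi(x)=\pi(u_i)$ turns them into distinct wedge products of the at most $j$ independent vectors indexed by $F\setminus B_i$, so they are also independent for generic $\pi$. Applying $\partial_{B_0},\dots,\partial_{B_g}$ in turn shows that $z$ is supported on $\mathcal E'$.

If $z\ne0$, choose $e$ in its support with maximal closure, and an $r$-set $A\subset e\subseteq\cl(A)$. Every set in the support that contains $A$ lies in $\cl(A)$. As $|\cl(A)\setminus A|\le j$, we get $\partial_Az\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a strategy and a scheme. Let $t=o(T_{k,m})$ and write $p=\xi n^{-1/c}$, so that $\xi=o(1)$. A.a.s.\ every $r$-set is drawn $O(1)$ times.

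\medskip\noindent\emph{Closed sets.}
For $0\le i\le m$, let $a_i(B)$ be the number of indices $h<i$ with $A_h\subseteq B$. The function $\delta_i(B)=c|B|-a_i(B)$ is submodular. Call $B\subseteq V$ \textbf{$i$-closed} if
\begin{itemize}
\item $A_h\subseteq B$ implies $e_h\subseteq B$ for every $h\le i$, and
\item $\delta_i(C)\ge\delta_i(B)$ for every $C\supseteq B$.
\end{itemize}
Every set is $0$-closed, and an $i$-closed set is $(i-1)$-closed.

If $B$ is not $i$-closed, we can enlarge it in one of two ways: add an edge $e_h$ with $h\le i$ and $A_h\subseteq B$, or pass to a minimal $C\supset B$ with $\delta_i(C)<\delta_i(B)$. Both steps stay inside every $i$-closed $J\supseteq B$. For the second step, submodularity gives $\delta_i(C\cap J)\le\delta_i(C)$, so $C\subseteq J$ by minimality. Repeated steps therefore end at the smallest $i$-closed superset $\cl_i(B)$.

Each step leaves only $O(1)$ choices for an $i$-ready placement in a given round. For an edge $e_h$ with $h<i$, this is because its tail was drawn $O(1)$ times. For $h=i$, the strategy prescribes the answer. For the second kind of step, use Lemma~\ref{lem:ext}(b). Hence, a.a.s.,
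\begin{equation}\label{eq:det}
\text{in every round, $\varphi|_B$ leaves $O(1)$ choices for $\varphi|_{\cl_i(B)}$ among $i$-ready $\varphi$.}
\end{equation}

\medskip\noindent\emph{The critical moment.}
Let $j=\ell-1$ if $c=c_1(\ell)$, and $j=\ell$ otherwise. Put
\begin{equation}\label{eq:Delta}
\Delta_j(q)=c(k-q+r)-m+N_j(q)-\binom j{s-r}.
\end{equation}
By Claim~\ref{cl:calc}(c), we have $m>N_j(k)$, and $\Delta_j(q)\le0$ for $j+r+1\le q\le k$.

Some $r$-set has more than $j+r$ vertices in its $m$-closure. Otherwise Lemma~\ref{lem:closure} applies to $\cl_m$. At most $\binom j{s-r}$ edges have the tail $S$ of that lemma, so we would get $m\le N_j(k)$.

Let $i\ge1$ be the first index for which some $r$-set $S_0$ has $|\cl_i(S_0)|>j+r$. Choose an $r$-set $S$ for which $\cl_{i-1}(S)$ contains $S_0$ and is maximal among the $(i-1)$-closures of $r$-sets. Then $J:=\cl_i(S)$ has more than $j+r$ vertices. For any $i$-closed $B\supseteq S$, Lemma~\ref{lem:closure}, applied to $\cl_{i-1}$ on $B$, gives
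\[
a_i(B)-a_i(S)\le N_j(|B|)-\binom j{s-r}.
\]
Consequently,
\begin{equation}\label{eq:neg}
\Delta(B):=c(k-|B|+r)-m+a_i(B)-a_i(S)\le\Delta_j(|B|)\le0.
\end{equation}

\medskip\noindent\emph{Counting.}
Let $\omega\to\infty$ sufficiently slowly. By Markov's inequality, a.a.s.\ at most $\omega n^rp^{a_i(S)}$ placements of $S$ have an image drawn at least $a_i(S)$ times. Let $B\supseteq S$ be $i$-closed, and suppose that in each round every placement of $S$ leaves at most $\kappa$ choices for an $i$-ready placement on $B$. By Lemma~\ref{lem:ext}(a), each of these has at most $\kappa'n^{(\delta_i(V)-\delta_i(B))/c}$ $i$-ready extensions to $V$, where $\kappa'=n^{o(1)}$. Moreover, $\kappa'=O(1)$ if $\delta_i(C)>\delta_i(B)$ for all $C\supsetneq B$. Now \eqref{eq:ready} bounds the probability of a win by
\begin{equation}\label{eq:win}
o(1)+\omega\kappa\kappa'\,n^{\Delta(B)/c}\,\xi^{\,a_i(S)+m-i+1}.
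\end{equation}

First take $B=J$, for which $\kappa=O(1)$ by \eqref{eq:det}. Then \eqref{eq:win} tends to zero unless $\Delta(J)=0$ and some $C\supsetneq J$ has $\delta_i(C)=\delta_i(J)$. In that case choose such a $C$ minimal, and take $B=\cl_i(C)$. Lemma~\ref{lem:ext}(c) and \eqref{eq:det} give $\kappa=O(\Lambda)$, so we are done unless $\Delta(B)=0$ as well.

In the remaining case, \eqref{eq:neg} shows that $\Delta_j$ vanishes at both $|J|$ and $|B|>|J|$. By Claim~\ref{cl:calc}(c), the pair $(k,m)$ is exceptional and $B=V$. So $\kappa'=1$, and the equation $\Delta(V)=0$ reads $a_i(S)+m-i+1=rc$. Since now $\xi=o(\Lambda^{-1/(rc)})$, the bound \eqref{eq:win} is $o(1)+O(\omega\Lambda\xi^{rc})=o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

The strategies of~\cite{BPR} fix a set of central vertices in advance. Here each central vertex ranges over a set just small enough for a tail to single out boundedly many candidates. In view of Theorem~\ref{thm:lower}, only upper bounds are needed.

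\subsection{The weights}\label{sec:weights}

Put $V=[k]$, $L=[\ell]$ and $h=k-\ell$. The tail of an edge will be its $r$ largest vertices, and its \textbf{level} is the largest vertex of its head. Edges of level at most $\ell$ are \textbf{base} edges; they are the edges that belong to $S_{k,\ell}$. The others are \textbf{cap} edges, and their tails avoid $L$. We order the edges by level. In every case $H$ will contain all $s$-sets of level less than $\ell$.

For $j\ge1$ let
\begin{equation}\label{eq:w}
u_j=\binom{j+r-1}{s-1}-\binom{j-1}{s-r-1}.
\end{equation}
If $A$ is an $r$-set whose vertices exceed $j$, then $u_j$ counts the $s$-subsets of $[j]\cup A$ that contain $j$ but do not contain $A$. Give $v\in L$ the weight $w_v=u_v$, and give all other vertices the weight $w_v=c$. The sequence $u_j$ is nondecreasing, and $u_\ell<c$ by Claim~\ref{cl:calc}(b). Also $w(L)=\binom{\ell+r}s-\binom\ell{s-r}$. Let $\delta_0(D)$ be $w(D)$ minus the number of base tails in $D$, and let $\delta(D)$ be $w(D)$ minus the number of all tails in $D$. We need three observations.

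\begin{itemize}
\item[(W1)] Let $j\le\ell$ and let $A$ be an $r$-set whose vertices exceed $j$. Every edge whose tail lies in $[j]\cup A$ and differs from $A$ has level less than $j$. These edges can be assigned to vertices of their tails so that each $v\in[j]$ receives exactly $w_v$ of them.

Indeed, they are exactly the $s$-subsets of $[j]\cup A$ that do not contain $A$. Assign each to its largest vertex outside $A$.

\item[(W2)] If $|D\setminus L|\ge r$, then $\delta_0(D)\ge\delta_0(D\cup L)$.

This follows from (W1) with $j=\ell$ and any $r$-set $A\subseteq D\setminus L$.

\item[(W3)] If $x=|D\setminus L|<r$, then $\delta(D)=\delta_0(D)\ge x(c-u_\ell)$.

Assign each edge with its tail in $D$ to its largest vertex $v$. If $v\in L$, then $v$ receives at most $\binom{v-1}{s-1}\le w_v$ edges. Otherwise it receives at most $\binom{\ell+r-2}{s-1}\le u_\ell$.
\end{itemize}

\subsection{The non-exceptional case}\label{sec:regular}

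We first choose $H$ so that, with $b$ denoting the number of cap edges,
\begin{equation}\label{eq:goal}
\delta_0(D)\ge b\quad\text{whenever }|D\setminus L|\ge r.
\end{equation}

Suppose that $m>N_\ell(k)$, or that $\ell=s-r$ and $m=N_\ell(k)$. In both cases $c\ge\max\{c_1(\ell),c_2(\ell)\}$. Take any $H\supseteq S_{k,\ell}$ with $m$ edges. If $|D\setminus L|=x$, then
\[
\delta_0(D\cup L)=g(x):=w(L)+cx-N_\ell(\ell+x).
\]
The function $g$ is concave, and
\[
g(r)-b=r(c-c_2(\ell))\ge0,\qquad g(h)-b=h(c-c_1(\ell))\ge0.
\]
Together with (W2), this gives \eqref{eq:goal}.

Since $N_{s-r}(k)=\binom{k-s+r}r\le m$, the only other case is $\ell>s-r$ and $N_{\ell-1}(k)<m\le N_\ell(k)$. Take all sets of level less than $\ell$, and $m'=m-N_{\ell-1}(k)$ sets of level $\ell$. Then $b=0$. The tails of the $m'$ sets form a multi-$r$-graph on $V\setminus L$, which we may choose freely subject to multiplicities at most $\binom{\ell-1}{s-r-1}$. Minimise the sum of its squared degrees. The degrees then differ by at most one, since otherwise an edge could be moved from a vertex of higher degree to one of lower degree. Hence $x$ vertices span at most $xm'/h+x/r$ of these tails.

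Put $G(x)=w(L)+cx-N_{\ell-1}(\ell+x)-xm'/h$. Then $G(0)\ge0$ and $G(h)=0$. Also $G(x)+\binom xr$ is concave, because $N_{\ell-1}(\ell+x)$ contains the term $\binom{x+1}r\binom{\ell-1}{s-r}$. So for $r\le x<h$,
\[
G(x)\ge\frac xh\binom hr-\binom xr=\frac xr\left[\binom{h-1}{r-1}-\binom{x-1}{r-1}\right]\ge\frac xr.
\]
With (W2) and $\delta_0(V)=0$, this gives \eqref{eq:goal} again.

By \eqref{eq:goal} and (W3), we have $\delta(D)\ge0$ for all $D$. Let $p=n^{-1/c}$, and choose disjoint sets $W_v\subset[n]$ with $|W_v|=\Theta(p^{-w_v})$. We use only placements with $\varphi(v)\in W_v$ for all $v$; those of $V$ are the objects of Lemma~\ref{lem:strategy}. The player \textbf{retains} each object independently with probability $p^{\delta(V)}$. An object is present if it is retained and each of its tails is hit in the appropriate phase. Then $\E X=\Theta(1)$. Given a present object, the expected number of present objects that agree with it exactly on $D\ne V$ is $O(p^{\delta(D)})=O(1)$. This proves (i).

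For a base edge of level $j$ with tail $A$, list the placements of $[j]\cup A$ that map $A$ onto the drawn set and in which all tails other than $A$ have been hit in their phases. By (W1), those phases are over. Condition on a present object $\varphi$, and consider the placements that differ from $\varphi$ exactly on $Q\subseteq[j]$. There are $O(p^{-w(Q)})$ of them, and by (W1) each requires at least $w(Q)$ further hits. So the list has bounded expected length.

For a cap edge with tail $A$, list the retained objects that map $A$ onto the drawn set and whose base tails have all been hit. The conditional expected length is
\[
1+O\Big(\sum_{A\subseteq D\ne V}p^{\delta_0(D)-b}\Big)=O(1)
\]
by \eqref{eq:goal}. This proves (ii), and Lemma~\ref{lem:strategy} gives $\tau^{(r)}(H)\le n^{r-1/c}$.

\subsection{The exceptional case}

Here the player gains a logarithmic factor by favouring partial copies with unusually many extensions. By Claim~\ref{cl:calc}(d) we have $b\ge2$, so hypergraphs satisfying the condition of the theorem exist. The function $g(x)+\Delta_\ell(\ell+x)$ is constant, so the same claim gives
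\begin{equation}\label{eq:exc}
g(r)=b<g(r+1)=g(h)\le g(x)\qquad\text{for }r+1\le x\le h.
\end{equation}
Relabel $V\setminus L$ so that $Y:=e^*\setminus L=\{\ell+1,\dots,\ell+r+1\}$. Make $e^*$ the first cap edge, and let $A^*$ be its tail. By assumption, some cap tail is not contained in $Y$.

Let $p=n^{-1/c}\Lambda^{-1/(rc)}$ and $M=\lceil\eps\Lambda\rceil$, where $\eps>0$ is a small constant. Glue $M$ copies of $V$, called \textbf{pages}, along $L\cup Y$, and call the result $\widetilde V$. Each page carries a copy of $H$, and $\delta_0$ extends to $\widetilde V$, with edges inside $L\cup Y$ counted once. Write $D^j$ for the part of $D\subseteq\widetilde V$ in page $j$, and $D^0=D\cap(L\cup Y)$. By submodularity and \eqref{eq:exc},
\[
\delta_0(D^j)-\delta_0(D^0)\ge\delta_0(D^j\cup L\cup Y)-\delta_0(L\cup Y)\ge0.
\]
Since $\delta_0(D)-\delta_0(D^0)$ is the sum of these differences over $j$, we obtain
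\begin{equation}\label{eq:pages}
\delta_0(D)\ge\delta_0(D^j)\ \text{ for every }j,\qquad\text{and}\qquad\delta_0(\widetilde V)=g(r+1).
\end{equation}

Choose disjoint sets $W_v$ of size $\Theta(p^{-w_v})$ for $v\in L$, of size $\Theta(n)$ for $v\in Y$, and of size $\Theta(n/M)$ for the other $v\in\widetilde V$. Let $Z(D)$ be the expected number of placements of $D$ into these sets for which all base tails in $D$ are hit in their phases. Since $n=p^{-c}\Lambda^{-1/r}$ and $\Lambda^M=n^{O(\eps)}$, we have uniformly in $D$
\[
Z(D)=p^{-\delta_0(D)}n^{\pm O(\eps)}.
\]
There are only $n^{o(1)}$ sets $D$. So in the sums below, the terms with a fixed positive power of $p$ to spare contribute $o(1)$ in total when $\eps$ is small.

Retain each placement of $\widetilde V$ independently with probability $p^{-b}/(MZ(\widetilde V))$. This is less than $1$ by \eqref{eq:exc} and \eqref{eq:pages}. A \textbf{book} is a retained placement whose base tails are hit in all pages. An object is a placement of $\widetilde V$ with a chosen page. It is present if the placement is a book and the cap tails of that page are hit. Thus $\E X=1$. Condition on a present object with page $j$. The expected number of books that agree with it exactly on $D\ne\widetilde V$ is at most
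\begin{equation}\label{eq:books}
\frac{p^{-b}}{MZ(D)}.
\end{equation}

We check (i). The other pages of the same book contribute at most $Mp=o(1)$, since some cap tail is not inside $Y$. Let $b(D)$ count the cap tails in $D^j$. By \eqref{eq:books}, the other books contribute at most $\sum_D1/(Z(D)p^{b(D)})$. The boundedly many sets $D\subseteq L$ contribute $O(1)$ by (W3). For every other $D$, the difference $\delta_0(D)-b(D)$ is at least a positive constant, by (W2), (W3), \eqref{eq:exc} and \eqref{eq:pages}:
\begin{itemize}
\item if $|D^j\setminus L|>r$, then $\delta_0(D)\ge g(r+1)>b$;
\item if $|D^j\setminus L|=r$, then $\delta_0(D)\ge b>b(D)$, as the cap has two different tails;
\item if $|D^j\setminus L|<r$, then $b(D)=0$, and a page in which $D$ has a vertex outside $L$ gives $\delta_0(D)\ge\min\{c-u_\ell,b\}>0$.
\end{itemize}

We now check (ii). The parts $W_v$ met by a drawn tail identify its page, unless the tail lies in $L\cup Y$. In that case the whole edge lies in $L\cup Y$ and the page does not matter. For base edges we use the lists of Section~\ref{sec:regular} within the page, with the same estimate.

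For a cap edge with tail $A$, list the books that map $A$ onto the drawn set. If $A\ne A^*$, require also that the book's image of $A^*$ was hit in the phase of $e^*$. Sum \eqref{eq:books} over $D\supseteq A$; every such $D$ has $\delta_0(D)\ge b$. If $A^*\not\subseteq D$, the extra requirement contributes a spare factor $p$. If $A^*\subseteq D$ and $|D\setminus L|>r$, then some page contains $r+1$ vertices of $D\setminus L$, so $\delta_0(D)\ge g(r+1)>b$. There remain the boundedly many sets with $A=A^*\subseteq D\subseteq A^*\cup L$. For these, $Z(D)=\Omega(p^{-b}/\Lambda)$, so \eqref{eq:books} is $O(\Lambda/M)=O(1)$.

Lemma~\ref{lem:strategy} now gives $\tau^{(r)}(H)\le pn^r=T_{k,m}$. This completes the proof of Theorem~\ref{thm:upper}. Cliques satisfy its hypotheses because $\ell\le k-r-1$, with strict inequality in the exceptional case, so Corollary~\ref{cor:cliques} follows.\qed

\section{Proof of Theorem~\ref{thm:undec}}

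A function on the subsets of a finite set $E$ is \textbf{almost entropic} if it is a limit of joint entropy functions of finitely valued random variables $(X_v)_{v\in E}$. These functions form a closed convex cone~\cite{ZY}. We use two results.

\begin{theorem}[Yashfe~\cite{Yashfe}]\label{thm:Y}
It is undecidable whether the rank function of a given finite matroid is almost entropic.
\end{theorem}

\begin{theorem}[Mat\'u\v s, Csirmaz~\cite{MC}]\label{thm:MC}
If $h$ is almost entropic, then so is $B\mapsto h(B)-\sum_{v\in B}\big(h(E)-h(E\setminus\{v\})\big)$.
\end{theorem}

The idea of encoding the circuits of a matroid as decoding tasks comes from index coding~\cite{ESG,BKL}. Our hypergraph forces the player to solve such tasks.

\subsection{The construction}

Let $\rho$ be the rank function of a matroid on $E$. Deleting loops and coloops does not affect whether $\rho$ is almost entropic, and neither does taking the direct sum of the matroid with itself. We do both, and assume $E\ne\emptyset$. Put $\nu(B)=|B|-\rho(B)$ and $\nu=\nu(E)$. List all pairs consisting of a circuit and one of its elements, each pair three times, as $(C_i,v_i)$ for $i\in[I]$. Set
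\[
d=2I-1,\qquad y=|E|+1+\sum_i(d-|C_i|),\qquad r=|E|+2d+2y.
\]
Take $E$, a new vertex $z$, and new disjoint sets $P_i$ of size $d$ and $G_{ij}$ of size $2$, for $i\in[I]$ and $j\in[y]$. The hypergraph $H$ has $m=2I+y$ edges:
\begin{itemize}
\item \textbf{hint} $i$ contains $\{z,v_i\}\cup P_i$;
\item \textbf{row} $i$ contains $C_i\cup P_i\cup\bigcup_jG_{ij}$;
\item \textbf{column} $j$ contains $\{z\}\cup\bigcup_iG_{ij}$.
\end{itemize}
Each edge is padded to size $r+1$ with new vertices of degree one. \textbf{Gadget} $i$ consists of hint $i$ and row $i$, and its vertices outside $C_i\cup\{z\}$ are called \textbf{private}.

Let $\eps=1/(m-\nu)$, $\alpha=d+\eps$ and $\theta=r-\alpha$. A hint or a column has $\theta+\eps-1$ padding vertices. Gadget $i$ has $2\theta+\gamma_i$ private vertices, where $\gamma_i=d-|C_i|+2\eps\ge3$. Adding up, with $k=v_H$, we get
\begin{equation}\label{eq:balance}
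k-1-m\theta=|E|+\sum_i\gamma_i-y(1-\eps)=m\eps-1=\nu\eps<1.
\end{equation}
We will show that
\begin{equation}\label{eq:equiv}
\tau^{(r)}(H)\le n^{\alpha+o(1)}\quad\text{if and only if}\quad\rho\text{ is almost entropic.}
\end{equation}

\subsection{From the matroid to a strategy}

Suppose that $\rho$ is almost entropic. Fix $\eta>0$ and let $q=\lfloor n^\eps\rfloor$. We first find a code $\mathcal C\subseteq[q]^E$ of size at least $q^{\rho(E)-O(\eta)}$ in which, for each $i$, the coordinates in $C_i\setminus\{v_i\}$ determine the coordinate $v_i$.

Take random variables with rational probabilities whose binary entropies are within $\eta$ of $\rho$. Consider all sequences of $(1+\eta)^{-1}\log_2q-O(1)$ joint outcomes that have exactly the right empirical distribution, with the length rounded down so that such sequences exist. By the standard estimates for multinomial coefficients, there are $q^{\rho(E)-O(\eta)}$ of them, and each coordinate $v\in E$ takes at most $q$ values. Given the coordinates in $C_i\setminus\{v_i\}$, the coordinate $v_i$ takes at most $q^{O(\eta)}$ values. Number these values, classify the sequences by the resulting $I$ numbers, and let $\mathcal C$ be the largest class. Any codeword agrees on a given set $B$ with at most $q^{\rho(E)-\rho(B)}$ codewords.

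Apply Lemma~\ref{lem:strategy} with $p=n^{-\theta}$. Hints and columns have head $z$, row $i$ has head $v_i$, and the hints come first. Choose disjoint parts $W_v$, with $|W_z|=1$ and $|W_v|=\Theta(n)$ otherwise. For $v\in E$, split $W_v$ into $q$ colour classes of equal size. The objects are the placements into these parts whose colours on $E$ form a codeword. An object is present if all its tails are hit in their phases. By \eqref{eq:balance}, $\E X\ge n^{-O(\eta)}$.

For hints and columns the list has one entry. For row $i$, the drawn set determines the colour of $v_i$. List the vertices of that colour which, together with the drawn image of $P_i$, lie in a tail of hint $i$ that has been hit. The conditional expected length is $1+O(n^{1-\eps}\cdot n^{\eps-1})=O(1)$.

It remains to check (i). Given a present object, the expected number of present objects that agree with it exactly on $D\ni z$ is $O(n^{-\beta(D)})$, where
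\[
\beta(D)=|D|-1-\eps\nu(D\cap E)-\theta\cdot(\text{number of tails in }D).
\]
By \eqref{eq:balance}, $\beta(V)=0$. We claim that $\beta(D)\ge0$ always. Suppose that $D$ contains $j$ column tails, and split $\beta(D)$ into contributions as follows. The set $E$ contributes at least $0$. A column, with its padding, contributes $\eps-1$ if its tail is in $D$, and at least $0$ otherwise. A gadget, with its private vertices, contributes at least $\gamma_i$ if its row tail is in $D$, and at least $2j$ otherwise. So $\beta(D)\ge0$ if some row tail is missing. If none is missing, then $E\subseteq D$ and every contribution is at least its value for $V$. This proves the claim, and hence $\tau^{(r)}(H)\le n^{\alpha+O(\eta)}$.

\subsection{From a strategy to the matroid}

Suppose that the player wins a.a.s.\ in $t=\lceil n^{\alpha+\eta}\rceil$ rounds, where $\eta>0$ is small, and let $p=t/\binom nr$. Write $f\preceq g$ for $f\le n^{O(\eta)}g$, with a constant depending only on $H$. By Chernoff's bound, a.a.s.
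\begin{equation}\label{eq:deg}
\text{every set of $j\le d+1$ vertices lies in $\preceq\max\{t/n^j,1\}$ of the sets $U_1,\dots,U_t$.}
\end{equation}
Fix a scheme by which the player wins with probability $\Omega(1)$, for infinitely many $n$. Relabel the gadgets so that row $I$ is the last row, and call the edges before it \textbf{early}.

Let $i<I$ and $x\in[n]^{C_i\cup\{z\}}$. Count the extensions of $x$ to placements of gadget $i$ that build its early edges in order within $t$ rounds. Divide this count by $n^{2\theta+\gamma_i}p^{d_i}$, where $d_i\in\{1,2\}$ is the number of those edges, and call the result $f_i(x)$.

\begin{claim}\label{cl:gadget}
A.a.s., for each $i<I$ we have $f_i\preceq1$, and one of the following holds uniformly in the variables not summed over:
\begin{itemize}
\item[(I)] $\sum_{x_u}f_i\preceq1$ for some $u\in C_i$;
\item[(II)] $\bar f_i:=\sum_{x_z}f_i$ satisfies $\bar f_i\preceq1$ and $\sum_{x_{v_i}}\bar f_i\preceq n^{1-\eps}$.
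\end{itemize}
\end{claim}

\begin{proof}
Let $e$ be the first early edge of the gadget and $e'$ the second, if there is one. Fix $x$ on a set $S\subseteq C_i\cup\{z\}$. By \eqref{eq:deg}, the edge $e$ is built by $\preceq n^{|e\setminus S|}p$ placements of $e$ extending $x|_S$. This bound improves by a factor $n$ if the head of $e$ is not in $S$.

Each such placement has at most $n^{|e'\setminus(e\cup S)|}$ extensions to $e'$, and each extension builds $e'$ in a given round with conditional probability at most $1/\binom nr$. If the head of $e'$ lies outside $e\cup S$, the strategy determines its image from that of the tail, which again saves a factor $n$. A single round completes at most $n$ placements, by \eqref{eq:deg}, because $e'$ contains at least $d$ vertices of the tail of $e$. Stop the process if \eqref{eq:deg} fails. By the martingale form of Chernoff's bound, the number of completed placements is at most twice the sum of the conditional expectations plus $n^2$, except with superpolynomially small probability.

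Since $\gamma_i\ge3$, the term $n^2$ is harmless. Thus the sum of $f_i$ over the $j$ variables outside $S$ is $\preceq n^j$. It is $\preceq n^{j-1}$ if the head of $e$ is not in $S$, or if the head of $e'$ is not in $e\cup S$.

Taking $j=0$ gives $f_i\preceq1$. If the head of $e$ is not $z$, or the head of $e'$ is not in $e$, we obtain (I) by omitting one vertex $u\in C_i$ from $S$. We take $u$ to be the head in question if that head lies in $C_i$, and arbitrary otherwise.

In the remaining case, $e$ is the hint, its head is $z$, and the head of the row lies in $P_i\cup\{v_i\}$. Taking $S=C_i$ gives $\bar f_i\preceq1$. Next fix $x$ only on $C_i\setminus\{v_i\}$. By \eqref{eq:deg}, the row is built by $\preceq t/n^{|C_i|-1}$ placements. Each of them fixes $d+1$ vertices of the tail of the hint, and so leaves $\preceq1$ choices for the hint. Dividing by $n^{\gamma_i}$ gives the second bound in (II).
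\end{proof}

Put $\Sigma=\sum_{x\in[n]^{E\cup\{z\}}}\prod_{i<I}f_i(x)$. Once $E$, $z$ and the first $I-1$ gadgets are placed, each remaining early edge has at most $d$ placed vertices. The unplaced parts of these edges are disjoint. So if there are $m_0$ early edges, \eqref{eq:deg} shows that $\preceq\Sigma\,n^{k-1-|E|}p^{m_0}$ placements of $V$ build them all in order. By \eqref{eq:ready} and \eqref{eq:balance}, the probability of a win with $\Sigma\le\Sigma_0$ is at most $o(1)+\Sigma_0n^{\nu\eps-|E|+O(\eta)}$. Hence some outcome satisfies both Claim~\ref{cl:gadget} and
\begin{equation}\label{eq:Sigma}
\Sigma\ge n^{|E|-\nu\eps-O(\eta)}.
\end{equation}

Suppose that (I) holds for some $i$. Choose $i'<I$ with $C_{i'}\cap C_i=\emptyset$, using the other summand of the direct sum. Sum $f_i$ over $x_u$, and then sum $f_{i'}$ over the variable supplied for it by (I) or (II). This gives $\Sigma\preceq n^{|E|-1}$, which contradicts \eqref{eq:Sigma} for small $\eta$. So (II) holds for every $i<I$.

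Let $X\in[n]^E$ be random with probabilities proportional to $\prod_{i<I}\bar f_i$. The normalising sum is at least $\Sigma$. Let $h$ be the entropy function of $X$ in base $n$, and put $\pi_i=-\E\log_n\bar f_i(X)\ge-O(\eta)$. Then \eqref{eq:Sigma} gives
\begin{equation}\label{eq:hE}
h(E)\ge|E|-\nu\eps+\sum_{i<I}\pi_i-O(\eta),
\end{equation}
while Jensen's inequality and (II) give
\[
h(C_i)-h(C_i\setminus\{v_i\})\le1-\eps+\pi_i+O(\eta).
\]

Order $E$ arbitrarily and expand $h(E)$ by the chain rule. Every term is at most $1$. Exactly $\nu$ elements are spanned by their predecessors. Each of them equals $v_i$, with $C_i\setminus\{v_i\}$ among its predecessors, for at least two indices $i<I$. Averaging the last inequality over two such indices yields
\[
h(E)\le|E|-\nu\eps+\frac12\sum_{i<I}\pi_i+O(\eta).
\]
Comparison with \eqref{eq:hE} shows that every $\pi_i$ is $O(\eta)$, and that every term of the chain rule is within $O(\eta)$ of its bound, $1$ or $1-\eps$. Since the order was arbitrary,
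\[
h(B)=(1-\eps)|B|+\eps\rho(B)+O(\eta)\qquad\text{for all }B\subseteq E.
\]
If this can be done for every $\eta$, then $(1-\eps)|B|+\eps\rho(B)$ is almost entropic. The matroid has no coloops, so Theorem~\ref{thm:MC} shows that $\eps\rho$, and hence $\rho$, is almost entropic. This proves \eqref{eq:equiv}.

\subsection{Adjusting the density}

Let $F$ be an $r$-uniform cycle with $m-\nu$ edges. Its consecutive edges share $d$ vertices, except for one pair that shares $d+1$, and its other pairs of edges are disjoint. Then $v_F=\theta e_F$, and any $j<e_F$ edges cover at least $j(r-d)$ vertices. Let $H'$ arise from $F$ by adding one new vertex to all edges. Lemma~\ref{lem:strategy}, with that vertex as a fixed head, gives $\tau^{(r)}(H')\le n^\alpha$. The same strategy can avoid any bounded set of vertices.

Every subhypergraph of $H$ or $H'$ with $e\ge1$ edges has at least $\theta e+1$ vertices, with equality for $H'$ itself. For subhypergraphs of $H$ containing $z$, this follows from $\beta\ge0$. The other subhypergraphs of $H$ consist of rows, and each row has more than $\theta+1$ vertices in no other row. Therefore the disjoint union $H^*$ of $H$ and $H'$ has $r-1/\mu^{(r)}(H^*)=\alpha$. By \eqref{eq:equiv}, $\tau^{(r)}(H^*)\le n^{\alpha+o(1)}$ if and only if $\rho$ is almost entropic. As $H^*$ is computable from the matroid, Theorem~\ref{thm:Y} completes the proof.\qed

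\section{Open Questions}

The uniformity in our reduction grows with the matroid, so Theorem~\ref{thm:undec} leaves the following question open.

\begin{problem}
Is it decidable whether $\tau^{(2)}(H)\le n^{\alpha+o(1)}$, given a $3$-graph $H$ and a rational number $\alpha$?
\end{problem}

All the exponents in Corollary~\ref{cor:cliques} are rational, and we do not know whether this holds in general.

\begin{problem}
Is there a hypergraph whose threshold has an irrational exponent?
\end{problem}

\section*{Appendix}

\subsection*{Properties of the parameters}

Recall $\Delta_j$ from \eqref{eq:Delta} and $u_j$ from \eqref{eq:w}.

\begin{claim}\label{cl:calc}
The following statements hold.
\begin{itemize}
\item[(a)] $N_j(q)$ is convex for $q\ge j$. If $j\ge s-r$, it is strictly convex for $q\ge j+r$.
\item[(b)] $u_j<c_1(j)$ for $s-r\le j\le\ell$.
\item[(c)] Let $j=\ell-1$ if $c=c_1(\ell)$, and $j=\ell$ otherwise. Then $m>N_j(k)$, and $\Delta_j(q)\le0$ for $j+r+1\le q\le k$. If $\Delta_j$ has two zeros in this range, then they are its endpoints and $(k,m)$ is exceptional.
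\item[(d)] If $(k,m)$ is exceptional, then $c=c_2(\ell)>c_1(\ell)$, $\Delta_\ell(\ell+r)>0=\Delta_\ell(\ell+r+1)=\Delta_\ell(k)$, and $m-N_\ell(k)\ge2$.
\end{itemize}
\end{claim}

\begin{proof}
Part (a) follows from $N_j(q+1)-N_j(q)=\sum_{i<r}\binom{q-j}i\binom j{s-1-i}$ and $r\ge2$. We have
\[
N_j(j+r)=\binom{j+r}s,\qquad N_{j-1}(j+r)=\binom{j+r}s-\binom{j-1}{s-r-1}.
\]
So, whatever number is substituted for $c$ in \eqref{eq:Delta},
\begin{gather*}
\Delta_j(j+r)=\Delta_{j-1}(j+r)=(k-j)(c-c_1(j)),\qquad\Delta_j(k)=r(c-c_2(j)),\\
\Delta_{j-1}(j+r)-\Delta_{j-1}(j+r-1)=u_j-c.
\end{gather*}

For $s-r\le j\le\ell$ we have $m>N_{j-1}(k)$ and $c_2(j-1)>c_1(j)$. For $j>s-r$ this is the minimality of $\ell$. For $j=s-r$ it reads $m>0$ and $m/r>m/(k-s+r)$. Substitute $c_1(j)$ for $c$. Then $\Delta_{j-1}$ is zero at $j+r$ and negative at $k$. By convexity, it is negative on $(j+r,k]$ and positive at $j+r-1$. This proves (b), and it proves (c) when $c=c_1(\ell)$.

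If $c\ne c_1(\ell)$, then $m>N_\ell(k)$ and $c=c_2(\ell)\le c_1(\ell+1)$. So $\Delta_\ell(k)=0$ and $\Delta_\ell(\ell+r+1)\le0$, and (c) follows from strict convexity.

For (d), substitute $c_2(\ell)$ for $c$. Then $\Delta_\ell$ vanishes at $\ell+r+1$ and at $k>\ell+r+1$, so it is positive at $\ell+r$. Hence $c_2(\ell)>c_1(\ell)$, and $c=c_2(\ell)>u_{\ell+1}\ge r\binom\ell{s-r}$. Finally, $m-N_\ell(k)=rc-\binom\ell{s-r}\ge2$.
\end{proof}

\subsection*{Comparison with Theorem~\ref{thm:old}}

We have $(k-j+1)c_1(j-1)=(k-j)c_1(j)+u_j$. So Claim~\ref{cl:calc}(b) shows that $c_1$ is strictly increasing on $[s-r,\ell]$, starting from $c_1(s-r)=m/(k-s+r)$. Inequality \eqref{eq:better} says that $c_2(s-r)>c_1(s-r)$, and it implies $m>N_{s-r}(k)$. It therefore gives $c>c_1(s-r)$, whether $\ell=s-r$ or $\ell>s-r$.

Now let $m=\binom ks$ and $k\to\infty$. If $k-j=\Omega(k)$, then $c_2(j)=\Omega(k^s)$, while $c_1(j+1)=O(k^{s-1})$. If $r<k-j=O(1)$, then $c_2(j-1)=O(k^{s-r})$, while $c_1(j)=\Theta(k^{s-1})$. Hence $k-\ell=o(k)$ and $k-\ell\to\infty$. Both $c_1(\ell)$ and $c_1(\ell+1)$ are then asymptotic to $k^{s-1}/(s-1)!$, and so is $c$.

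\end{document}
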